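\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,a4}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[thm]{Remark}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\CP}{{\bf CP}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cT}{{\cal T}}
\newcommand{\te}{\widetilde{\eta}}
\newcommand{\be}{{\bf e}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Diff}{Diff}

\title{Eta forms, torsion forms\\ and smooth sphere bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $\eta$-form of the signature operator and the Bismut--Lott
torsion form give algebraically independent characteristic classes of smooth
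sphere bundles, in every odd fiber dimension at least five. We also show that
the $\eta$-form computes the topological Pontryagin classes of such bundles,
and we extend the independence to a flat line bundle on a fixed lens space.
The proofs combine adiabatic limits with an explicit family of circle actions.
\end{abstract}

\section{Introduction}

Let $Z\to M\stackrel{\pi}{\to}B$ be a smooth fiber bundle over a compact
manifold, with closed oriented fibers of dimension $2n-1$. Given a horizontal
subbundle and a fiberwise metric, the spectral theory of the fibers produces two
even forms on $B$. One is the $\eta$-form $\te$ of the signature operator, due to
Bismut--Cheeger \cite{BC} and Dai \cite{D}, which satisfies
\begin{equation}\label{deta}
d\te=\int_Z L(TZ,\nabla^{TZ}).
\end{equation}
The other is the analytic torsion form $\cT$ of Bismut--Lott \cite{BL}.

In \cite{MZ}, Ma and Zhang recovered $\cT$ by transgressing the $\eta$-forms of
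certain deformed operators, and this led them to expect a close relationship
between the two kinds of forms. The $\eta$-forms in their construction are exact.
It therefore leaves open how the cohomology classes carried by $\te$ and $\cT$
are related.

The basic case is $Z=S^{2n-1}$. For $k>0$, the component of $\cT$ of degree $2k$
then defines a class $\tau_k\in H^{2k}(B,\R)$. Choose a $(2n-1)$-form $\alpha$ on
$M$ and a form $\be$ on $B$ with
\begin{equation}\label{alpha}
\int_Z\alpha=1,\qquad d\alpha=-\pi^*\be .
\end{equation}
Thus $\be$ represents the Euler class $e$. We set (see Section \ref{s22})
\begin{equation}\label{defL}
\cL=\Big[\int_Z L(TZ,\nabla^{TZ})\wedge\alpha+\be\wedge\te\,\Big]
=1+\cL_1+\cL_2+\cdots,\qquad \cL_j\in H^{4j}(B,\R).
\end{equation}
For the unit sphere bundle of a vector bundle $V$, one has $\cL=L(V)$, while
$\tau_{2j}$ is a nonzero multiple of ${\rm ch}_{2j}(V\otimes\C)$
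(cf.\ \cite{Bu2}, \cite{G}). So on linear bundles the $\eta$ classes and the
torsion classes determine each other.

Our main result is that for smooth sphere bundles no relation of any degree
remains, even when the fiber is fixed.

\begin{thm}\label{t1}
Let $n\geq3$. The classes
\begin{equation}
e,\qquad \cL_1,\cL_2,\cL_3,\dots,\qquad \tau_2,\tau_4,\tau_6,\dots
\end{equation}
are algebraically independent in $H^*(B\Diff^+(S^{2n-1}),\R)$. More precisely,
each nonzero polynomial in them is nonzero on the bundle over some $\CP^N$
associated to a smooth circle action on the standard sphere $S^{2n-1}$.
\end{thm}

The bound is sharp, since $\Diff^+(S^{2n-1})\simeq SO(2n)$ for $n\leq2$
\cite{Ha}. The class $\cL$ has the following topological meaning.

\begin{thm}\label{t2}
Let $Z=S^{2n-1}$ with $n\geq 3$, and let $\xi$ be the topological
$\R^{2n}$-bundle obtained by taking the open cone on each fiber. Then $\cL$ is the
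Hirzebruch polynomial in the topological Pontryagin classes of $\xi$.
\end{thm}

Thus \eqref{defL} is a Chern--Weil formula for these classes, with a spectral
correction term. In Theorem \ref{t1}, one may replace the $\cL_j$ by the $p_j(\xi)$.

Now let $F$ be a flat Hermitian line bundle on $M$ which is acyclic on the
fibers. The twisted forms $\te(F)-\te$ and $\cT(F)$ are closed. Let $\rho_k(F)$
and $\tau_k(F)$ be their classes in degree $2k$. Let $C_q\subset S^1$ be the group
of $q$-th roots of unity.

\begin{thm}\label{t3}
Let $n\geq4$ and let $q\geq3$ be odd. Consider bundles with fiber the lens space
$S^{2n-1}/C_q$, and flat line bundles $F$ given on the fibers by the standard
character of $C_q$. Then the characteristic classes $\rho_k(F)$ and $\tau_k(F)$,
$k\geq2$, are algebraically independent.
\end{thm}

Part of Theorem \ref{t1} was known in topological terms. Weiss \cite{W}
discovered that the Pontryagin classes of a topological $\R^d$-bundle need not
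vanish above degree $2d$; see also Krannich--Kupers \cite{KK}. Galatius and
Randal-Williams \cite{GRW} proved that $e^2,p_1,p_2,\dots$ are algebraically
independent in $H^*(B\Diff(S^{2n-1}),{\bf Q})$ for $2n-1\geq9$. They used actions
of large cyclic groups, surgery, and a finiteness theorem of Kupers. For $S^5$ and
$S^7$ their result is in $H^*(-,{\bf Z})\otimes{\bf Q}$, which does not give
nonvanishing over a compact base. On the torsion side, Hatcher's bundles
violate the linear formula for $\tau_{2j}$ when the fiber dimension is large
compared to $j$, as shown by Igusa and Goette (cf.\ \cite{G}). Theorem \ref{t1}
treats both families together, in all degrees and down to $S^5$. Our results
concern cohomology, and we make no claim about homotopy groups.

We owe to \cite{GRW} the idea of detecting polynomials by nonlinear group actions
and computing by localization. Our actions are circle actions on links of
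Brieskorn--Hamm complete intersections; in dimension five, see also Koll\'ar
\cite{Ko}. Under a congruence condition, each of them arises from the previous one
by regluing a tubular neighborhood, much as in Pao's work on $S^4$ \cite{P}. This
yields polynomial recursions for all the classes, and the independence becomes
an elementary statement about polynomials.

The plan of the paper is the following. Section \ref{s2} constructs the classes
and proves Theorem \ref{t2}. Section \ref{s3} computes them for circle actions and
proves Theorems \ref{t1} and \ref{t3}.

\section{$\eta$-forms and topological Pontryagin classes}\label{s2}

Throughout this section the fiber $Z$ is a real homology sphere of dimension
$2n-1$, so that forms as in \eqref{alpha} exist. Section \ref{s21} states the
analytic results we use. Section \ref{s22} shows that $\cL$ is well defined, and
Section \ref{s23} identifies it.

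\subsection{The $\eta$ and torsion forms}\label{s21}

We write $g(x)=x/\tanh x$, and $L$ is the multiplicative class associated to
$g$. The signature of a manifold whose dimension is not divisible by $4$ is zero.
We orient total spaces with the base first, and require
$\int_Z\pi^*\beta\wedge\omega=\beta\wedge\int_Z\omega$. For a bundle whose fiber
$W$ is even dimensional with boundary, Stokes' formula reads
\begin{equation}\label{stokes}
\int_Wd\omega=d\int_W\omega-(-1)^{\deg\omega}\int_{\partial W}\omega .
\end{equation}

Let $F$ be a flat Hermitian line bundle on $M$, either trivial or acyclic on the
fibers. We drop $F$ from the notation when it is trivial. Choose a horizontal
subbundle and a metric $g^{TZ}$, and let $\nabla^{TZ}$ be the induced connection.

By \cite[Theorem 3.23]{BL}, $d\cT(F)$ is, up to sign, the odd characteristic form
of the flat bundle $H^*(Z,F)$. This bundle is zero or a sum of two line bundles,
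so $d\cT(F)$ is a $1$-form. The components of $\cT(F)$ of positive degree are
therefore closed. The same fact over $B\times[0,1]$ shows that their classes
$\tau_k(F)$ do not depend on the choices.

The fiberwise signature operators have kernels of constant dimension, so the
$\eta$-form $\te(F)$ is defined, and it is natural under pull-back. For trivial
$F$ we keep only its components of degrees $4j-2n$. We normalize
$\eta$-invariants so that the signature theorem of \cite[I]{APS} reads
$\sign X=\int_XL-\eta(\partial X)$. We rescale $\te(F)$ in each degree so that
\eqref{deta} holds for $\te(F)$ and the next formula has no further constants.

If $B$ is closed and oriented and $4$ divides $\dim B+2n$, let $\sigma(B,e)$ be
the signature of the form $(u,v)\mapsto\int_Buve$ on $H^{\frac12\dim B-n}(B,\R)$.
In other dimensions set $\sigma(B,e)=0$.

\begin{thm}[\cite{BC}, {\cite[Theorem 0.3]{D}}]\label{adia}
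Let $B$ be closed, oriented and even dimensional, and put
$g_\varepsilon=g^{TZ}\oplus\varepsilon^{-1}\pi^*g^{TB}$. Then
\begin{equation}
\lim_{\varepsilon\to0}\eta(M,g_\varepsilon,F)=\int_BL(TB,\nabla^{TB})\,\te(F)+\theta .
\end{equation}
Here $\theta=0$ if $F$ is acyclic on the fibers. If $F$ is trivial, then
$\theta=\kappa\,\sigma(B,e)$, where $\kappa$ depends only on $n$ and $\dim B$.
\end{thm}

In Dai's general formula, $\theta$ is built from the signatures of the
differentials in the Leray spectral sequence. Here the only differential is
multiplication by $e$. His formula also contains an $\eta$-invariant on $B$
twisted by $H^*(Z)$. It vanishes because the operator interchanges the summands
coming from $H^0(Z)$ and $H^{2n-1}(Z)$, and so has symmetric spectrum.

Suppose in addition that $M=\partial X$, where $X$ is compact and oriented but need
not fiber over $B$. Let $\nabla$ be a connection on the stable tangent bundle of $X$
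which restricts to $\nabla^{TZ}\oplus\pi^*\nabla^{TB}$ on $M$. The Chern--Simons
form between this restriction and the Levi-Civita connection of $g_\varepsilon$
tends to zero, since the latter has a triangular limit with the former as its
diagonal (cf.\ \cite[\S4]{BC}). Hence the signature theorem gives
\begin{equation}\label{aps}
\sign X=\int_XL(TX,\nabla)-\int_BL(TB,\nabla^{TB})\,\te-\kappa\,\sigma(B,e).
\end{equation}

\subsection{The class $\cL$}\label{s22}

\begin{prop}
The form in \eqref{defL} is closed, and its class depends only on the oriented
smooth bundle $M\to B$.
\end{prop}

\begin{proof}
By \eqref{deta} and \eqref{alpha}, the differential of the first term is
$-\be\wedge d\te$. So the form is closed. Independence of the metric and the
horizontal subbundle follows by working over $B\times[0,1]$.

By the Gysin sequence, any other choice of $\alpha$ has the form
$\alpha+\pi^*\beta+d\gamma$, with $\be$ replaced by $\be-d\beta$. The term
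$d\gamma$ contributes an exact form. The term $\beta$ contributes
$\beta\wedge d\te-d\beta\wedge\te=-d(\beta\wedge\te)$.
\end{proof}

\subsection{A proof of Theorem \ref{t2}}\label{s23}

Let $p:C\to B$ be the bundle of closed cones. It is a topological disc bundle
with boundary $M$. Its vertical tangent microbundle is isomorphic to $p^*\xi$, and
along $M$ it has the linear structure $TZ\oplus\R$.

\medskip\noindent{\it Step 1. Reduction to a stably linear cone.}
The extensions of this stable linear structure over the individual fibers of $C$
form a fibration ${\cal S}\to B$ with fiber $\Omega^{2n}({\rm Top}/{\rm O})$. All
homotopy groups of this fiber are finite (\cite{KM}, \cite[Essay V]{KS}). So
${\cal S}\to B$ is surjective in rational homology. By Thom's theorem, it suffices
to prove Theorem \ref{t2} after pull-back to closed oriented manifolds mapping to
${\cal S}$. We may thus assume that the stable linear structure extends over $C$.
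It is then given by $p^*V$ for a vector bundle $V$ on $B$, with $L(V)=L(\xi)$ and
with a stable isomorphism $\pi^*V\simeq TZ$.

Choose a connection $\nabla^V$. On the collar $[0,1]\times M$, choose a connection
on $p^*V$ which is pulled back from $\nabla^V$ near $0$ and from $\nabla^{TZ}$ near
$1$. Let $\omega$ be its $L$-form, and put $\mu=\int_{[0,1]\times Z}\omega$.
Applying \eqref{stokes} to $\omega$ and to $\omega\wedge\alpha$, we find
\begin{equation}
d\mu=\int_ZL(TZ,\nabla^{TZ}),\qquad
L(V)=\Big[\int_ZL(TZ,\nabla^{TZ})\wedge\alpha+\be\wedge\mu\Big].
\end{equation}
So $\mu-\te$ is closed, and its class $\delta$ satisfies $L(V)-\cL=e\,\delta$.
We will show that $\delta=0$.

\medskip\noindent{\it Step 2. A signature formula.}
Let $Y$ be a closed oriented manifold mapping to $B$, with $\dim Y+2n$ divisible
by $4$. Pull all the data back to $Y$. The total space $C_Y$ is a topological
manifold of dimension at least $6$ with a smooth collar. Its stable tangent
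microbundle is reduced to $p^*(TY\oplus V)$, compatibly with that collar. By
\cite[Essay IV]{KS}, the reduction comes from a smooth structure on $C_Y$ extending
that of the collar.

Replace $p$, away from the collar, by a homotopic smooth map. On the collar use
the sum of $\nabla^{TY}$ and the connection of Step 1. Elsewhere use the connection
pulled back from $Y$, whose $L$-form has no component of top degree. The integral
of the $L$-form over $C_Y$ is then $\int_YL(TY,\nabla^{TY})\mu$. The Thom
isomorphism gives $\sign C_Y=\sigma(Y,e)$. So \eqref{aps} becomes
\begin{equation}\label{defect}
\int_YL(TY)\,\delta=(1+\kappa)\,\sigma(Y,e).
\end{equation}

\medskip\noindent{\it Step 3. The right side of \eqref{defect} is zero.}
If $\dim Y<2n$, then $\sigma(Y,e)=0$. In particular $\delta$ never has a
component of degree zero.

Let $\dim Y=2N\geq2n$. To find $\kappa$, apply \eqref{defect} to the unit sphere
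bundle of ${\cal O}(1)^{\oplus n}$ over $\CP^N$, pulled back by the map
\begin{equation}\label{power}
\phi_d:\CP^N\to\CP^N,\qquad [z_0:\dots:z_N]\mapsto[z_0^d:\dots:z_N^d],\qquad d\geq1.
\end{equation}
This map acts on $H^{2i}$ by $d^i$. The left side of \eqref{defect} is a
polynomial in $d$ with no constant term, and the right side is $1+\kappa$ for
every $d$. Hence $\kappa=-1$.

\medskip
We have shown that $\int_YL(TY)\delta=0$ for all $Y$ as in Step 2. The components
of $\delta$ lie in degrees $4j-2n$, so Thom's theorem and induction on the degree
give $\delta=0$. This proves Theorem \ref{t2}.\qed

\section{Circle actions and algebraic independence}\label{s3}

We now construct enough bundles to detect every polynomial. Section \ref{s31}
computes our classes for a general circle action. Section \ref{s32} introduces the
examples, and Section \ref{s33} derives the recursions for their invariants.
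Section \ref{s34} contains the algebra. Theorems \ref{t1} and \ref{t3} are proved
in Sections \ref{s35} and \ref{s36}.

\subsection{Bundles associated to a circle action}\label{s31}

For an $S^1$-manifold $X$, let $X_N=S^{2N+1}\times_{S^1}X\to\CP^N$. Let $x$ be the
first Chern class of the line bundle associated to the representation of weight
one. Letting $N$ grow, we regard characteristic classes of $X_N$ as power series
in $x$.

Let $Z$ be an oriented real homology sphere of dimension $2m-1$, on which $S^1$
acts without fixed points. Suppose that $Z=\partial W$ for a compact oriented
$S^1$-manifold $W$. For a component $P$ of the fixed set of $W$, let $w_i$ and $y_i$
be the weights and the Chern roots of its normal bundle. Following Atiyah--Singer
\cite[\S7]{AS}, put
\begin{equation}
\Phi_W(u)=\sum_P\int_PL(TP)\prod_i\coth(w_iu+y_i),\qquad R_W(u)=\Phi_W(u)-\sign W .
\end{equation}
These are meromorphic functions of $u$ with period $\pi\sqrt{-1}$.

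\begin{prop}\label{pL}
For the bundles $Z_N\to\CP^N$, one has $\cL=e\,R_W(x)$.
\end{prop}

\begin{proof}
Use an invariant metric on $W$ which is a product near the boundary, and the
horizontal subbundle induced by a connection on $S^{2N+1}\to\CP^N$. By
\eqref{deta} and \eqref{stokes}, the form $\int_WL(TW,\nabla^{TW})-\te$ is closed.
Let $\delta(x)$ be its class. Its constant term is $\sign W$, by \eqref{aps}
over a point.

Apply \eqref{aps} to the total space $X$ of $\phi_d^*W_N$, with $\phi_d$ as in
\eqref{power}. We get
\[
\int_{\CP^N}L(T\CP^N)\,\delta(d\cdot x)=\sign X+\kappa\,\sigma(\CP^N,\phi_d^*e).
\]
The right side is bounded in $d$, because $\dim H^*(X)\leq(N+1)\dim H^*(W)$. The
left side is a polynomial in $d$, whose coefficient of $d^N$ is, up to sign, the
coefficient of $x^N$ in $\delta$. Hence $\delta=\sign W$.

Extend $\alpha$ to a form $\alpha'$ on $W_N$ supported in a collar, by multiplying
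its pull-back by a cut-off function. The form $U=\be+d\alpha'$ is closed. It vanishes
near the boundary and equals $\be$ near the fixed set. By \eqref{stokes},
\[
\Big[\int_WL(TW,\nabla^{TW})\wedge U\Big]=\cL+e\,\delta=\cL+e\sign W .
\]
By the localization formula in equivariant cohomology, the left side is
$e\,\Phi_W(x)$.
\end{proof}

Let $\chi_d(Z)$ be the Euler characteristic with compact supports of the space of
orbits with isotropy group $C_d$. For $k\geq1$, put
\begin{equation}
s_k(Z)=\sum_d\chi_d(Z)\,d^k .
\end{equation}
Bunke proved that the torsion classes of $Z_N$ depend only on the equivariant Euler
characteristic of $Z$, and additively so. Together with the value on a single
orbit, his theorem gives the following.

\begin{prop}[{\cite[Theorem 1.1]{Bu1}, \cite[\S2]{Bu2}}]\label{pT}
There are universal constants $\gamma_{2j}\neq0$ such that, for $j\geq1$, the bundles
$Z_N$ satisfy $\tau_{2j}=\gamma_{2j}\,s_{2j}(Z)\,x^{2j}$.
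\end{prop}

\subsection{Branched coverings of spheres}\label{s32}

Let $a=(a_1,\dots,a_r)$ be pairwise coprime positive integers. Write
$A_i=a_1\cdots a_i$, $A_0=1$ and $A=A_r$. Choose linear forms $f_1,\dots,f_r$ on
$\C^m$ such that any $m$ or fewer of them are linearly independent. Everything
below holds for each such choice. Set
\begin{gather}
Z_m(a)=\big\{(w,z)\in\C^m\times\C^r:\ |w|=1,\ z_i^{a_i}=f_i(w)\ \text{for all } i\big\},\\
t\cdot(w,z)=\big(t^Aw,\ t^{A/a_1}z_1,\dots,t^{A/a_r}z_r\big),\qquad t\in S^1.\nonumber
\end{gather}

The $f_i$ which vanish at a given point of $S^{2m-1}$ are part of a system of local
coordinates there. So $Z_m(a)$ is a smooth manifold. It is the link of an isolated
complete intersection singularity of dimension $m$, and we orient it as such. The
action has no fixed points. The map $w:Z_m(a)\to S^{2m-1}$ has degree $A$ and is
equivariant for the action of weight $A$ on the sphere. Pulling back $\alpha$ and
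dividing by $A$, we obtain
\begin{equation}\label{euler}
e=A^{m-1}x^m .
\end{equation}
For $r=0$ we have the Hopf action on $S^{2m-1}$. For $m=1$ the action is free and
each orbit maps to $S^1$ with degree $A$. So $Z_1(a)$ is the circle with its
standard action.

Let $m\geq2$. We compare $Z=Z_m(a)$ with $Z'=Z_m(a,b)$ when
\begin{equation}\label{cong}
b=1+cA,\qquad c\in{\bf Z},\ c\geq 0.
\end{equation}
The function $f=f_{r+1}(w)$ on $Z$ has weight $A$. Zero is a regular value, and
$K=f^{-1}(0)$ is of the form $Z_{m-1}(a)$. We have
\[
Z'=\{(p,y)\in Z\times\C:\ y^b=f(p)\},\qquad t\cdot(p,y)=(t^bp,t^Ay).
\]
Let $K'=\{y=0\}$. It is a copy of $K$ on which $t$ acts through $t^b$. Let $D$ be
the unit disc with the action of weight $A$. After multiplying $f$ by a large
constant, radial parallel transport gives equivariant identifications
$\{|f|\leq1\}=K\times D$ and $\{|y|\leq1\}=K'\times D$. Under them, $f$ and $y$ are
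the projections to $D$.

\begin{lemma}\label{twist}
The map $\Psi(p,y)=(y/|y|)^{-c}\cdot p$ is an equivariant orientation preserving
diffeomorphism $Z'\setminus K'\to Z\setminus K$. It takes $E'=\{|y|\geq1\}$ onto
$E=\{|f|\geq1\}$, and on the boundaries it is given by
\begin{equation}\label{glue}
K'\times S^1\to K\times S^1,\qquad (k,y)\mapsto(y^{-c}k,y).
\end{equation}
\end{lemma}

\begin{proof}
Since $b-cA=1$, we have $\Psi(t^bp,t^Ay)=t\,\Psi(p,y)$ and
$f(\Psi(p,y))=|y|^{b-1}y$. The inverse map is $p\mapsto(v^cp,|f(p)|^{1/b}v)$, where
$v=f(p)/|f(p)|$. Formula \eqref{glue} follows, and it shows that orientations are
preserved.
\end{proof}

Fix $n\geq3$. Let $\Theta_i$ be the finite group of homotopy $i$-spheres \cite{KM}.
Fix a positive integer $Q$ divisible by $2|\Theta_{2m-1}|$ for all $3\leq m\leq n$.

\begin{defn}
We call $a$ \emph{admissible} if $a_i\equiv1 \pmod{QA_{i-1}}$ for all $i$.
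\end{defn}

The entries of an admissible tuple are pairwise coprime. Admissible tuples are
Zariski dense in $\C^r$, since there are infinitely many choices for each $a_i$
once the previous entries are fixed.

\begin{prop}\label{sphere}
Let $a$ be admissible. Then $Z_m(a)$ is an integral homology sphere for all
$m\geq1$, and it is diffeomorphic to $S^{2m-1}$ for $3\leq m\leq n$.
\end{prop}

\begin{proof}
We use induction on $m$ and $r$. Suppose that $Z$ and $K$ are homology spheres. By
Alexander duality and Lemma \ref{twist}, $E'\simeq E$ has the homology of a circle.
The map $y/|y|$ has degree one on a meridian of $K'$, so the meridian generates
$H_1(E')$. Since $H_i(Z',E')=H_{i-2}(K')$, the exact sequence of the pair shows that
$Z'$ is a homology sphere.

By Hamm's theorem \cite{H}, the link of an isolated complete intersection
singularity of dimension $m$ is $(m-2)$-connected. So $Z_3(a)$ is a homotopy sphere.
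Every homotopy $5$-sphere is standard.

Let $4\leq m\leq n$, and suppose that $Z$ and $K$ are standard spheres. The action
on $K$ is a loop in $\Diff^+(K)$. Evaluation on a frame gives a fibration of
$\Diff^+(K)$ over a space homotopy equivalent to $SO(2m-2)$. Its fiber is homotopy
equivalent to the group of diffeomorphisms supported in a disc. As
$\pi_1SO(2m-2)={\bf Z}/2$, twice our loop can be deformed into this group.

It follows that $(k,y)\mapsto(y^{-2}k,y)$ is isotopic to a diffeomorphism of
$K\times S^1$ supported in a ball. The latter defines an element
$\Sigma\in\Theta_{2m-1}$. By Lemma \ref{twist}, $Z'$ is the connected sum of $Z$ with
$\pm\frac c2\Sigma$. This summand is trivial because $Q$ divides $c$.
\end{proof}

\subsection{The recursion formulas}\label{s33}

For arbitrary nonzero complex numbers $a_i$, define $R_m(a;u)$ and $s_{m,k}(a)$ as
follows. The initial values are
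\[
R_1(a;u)=\coth u,\quad R_m(\emptyset;u)=\coth^mu,\qquad
s_{1,k}(a)=1,\quad s_{m,k}(\emptyset)=m.
\]
For $m\geq2$, put
\begin{align}
R_m(a,b;u)&=R_m(a;u)+\big(R_{m-1}(a;bu)-R_{m-1}(a;u)\big)\coth(Au),\label{recR}\\
s_{m,k}(a,b)&=s_{m,k}(a)+(b^k-1)\,s_{m-1,k}(a).\label{recs}
\end{align}

\begin{thm}\label{rec}
Let $a$ be admissible. Then $s_k(Z_m(a))=s_{m,k}(a)$, and $Z_m(a)$ bounds an
oriented $S^1$-manifold $W$ with $R_W(u)=R_m(a;u)$.
\end{thm}

\begin{proof}
For $r=0$ or $m=1$, take $W$ to be a disc. For the inductive step, we use the
notation of Lemma \ref{twist}. The complements $Z'\setminus K'$ and $Z\setminus K$
are equivariantly diffeomorphic. The isotropy groups on $K'$ are $b$ times larger
than those on $K$. This gives \eqref{recs}.

Let $Z=\partial W$ and $K=\partial V$ be given by induction. Attach $V\times D$,
with reversed orientation, to $Z\times[0,1]$ along $K\times D\times\{1\}$. The result
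$C(Z)$ is an equivariant cobordism from $Z$ to $E\cup(V\times S^1)$. Let $V'$ be $V$
with $t$ acting through $t^b$, and form $C(Z')$ in the same way from $V'$.

The map \eqref{glue} extends to $V'\times S^1\to V\times S^1$ by the same formula.
Together with $\Psi$, this identifies the new ends of $C(Z)$ and $C(Z')$. Hence
\[
W'=W\cup C(Z)\cup(-C(Z'))
\]
is an $S^1$-manifold with boundary $Z'$. Its new fixed points lie in $V\times\{0\}$
and $V'\times\{0\}$, and have one additional normal weight $A$. Therefore
\[
\Phi_{W'}(u)=\Phi_W(u)+\big(\Phi_V(bu)-\Phi_V(u)\big)\coth(Au).
\]

By Novikov additivity, \eqref{recR} follows if $C(Z)$ and $C(Z')$ have signature
zero. We treat $C(Z)$; for $C(Z')$, replace $f$ by $y$. Since $Z$ is a homology sphere,
$H_m(C(Z))=H_m(V,K)$. A class is represented by $\zeta\times\{d\}$, closed up by a
chain in $Z$, where $\zeta$ is a relative cycle of $(V,K)$ and $d$ is any interior
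point of $D$. Up to sign, the intersection number of two classes is the linking
number in $Z$ of $\partial\zeta\times\{d\}$ and $\partial\zeta'\times\{d'\}$, with
$d\neq d'$.

If $m\geq3$, then $\partial\zeta$ bounds in $K$. If $m=2$, then
$\partial\zeta\times\{d\}$ is a multiple of $f^{-1}(d)$, which bounds the inverse
image of a generic ray from $d$ missing $d'$. In both cases the linking number is zero.
\end{proof}

\begin{Rem}
This proof, like the first part of Proposition \ref{sphere}, needs only
\eqref{cong}. For example,
\[
R_2(2,3,7;u)=\coth2u\coth3u+\coth6u\coth7u-\coth u\coth6u .
\]
Its constant term exceeds that of $\tanh42u\,\coth21u\,\coth14u\,\coth6u$ by $8$. This
agrees with the signature $-8$ of the Milnor fiber of $z_1^2+z_2^3+z_3^7$.
\end{Rem}

\subsection{An algebraic independence result}\label{s34}

From now on the $a_i$ are variables. We begin with two general criteria.

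\begin{lemma}\label{lead}
Polynomials $P_1,\dots,P_t\in\C[a][b]$ are algebraically independent if their
leading coefficients with respect to $b$ are algebraically independent.
\end{lemma}

\begin{proof}
Give the $i$-th variable the weight $\deg_bP_i$. The part of highest weight of a
relation among the $P_i$ is a relation among their leading coefficients.
\end{proof}

\begin{lemma}\label{block}
Let $\varphi_1,\dots,\varphi_t$ be Laurent polynomials in two variables. Assume that the
\begin{equation}
\widehat\varphi_i(\alpha,\beta)=\varphi_i(\alpha,1)+\varphi_i(\beta,\alpha)
\end{equation}
are linearly independent modulo Laurent polynomials in the product $\alpha\beta$. Then,
for $r=3t+1$, the functions $A$ and $P_i(a)=\sum_{p=1}^r\varphi_i(a_p,A_{p-1})$,
$1\leq i\leq t$, are algebraically independent.
\end{lemma}

\begin{proof}
Let $\psi:(\C^*)^2\to\C^t$ have components
$\widehat\varphi_i(\alpha,\beta)+\varphi_i((\alpha\beta)^{-1},\alpha\beta)$. No nontrivial
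linear combination of them is constant. So the images of $d\psi$ at all points together
span $\C^t$, and $t$ points suffice for this. The map
$(\alpha_\nu,\beta_\nu)_{\nu\leq t}\mapsto\sum_\nu\psi(\alpha_\nu,\beta_\nu)$ is therefore a
submersion somewhere, and its image is Zariski dense.

Let $a$ consist of the $t$ triples $(\alpha_\nu,\beta_\nu,(\alpha_\nu\beta_\nu)^{-1})$,
followed by one entry $b$. Each triple has product one, so
\[
A=b,\qquad P_i(a)=\sum_\nu\psi_i(\alpha_\nu,\beta_\nu)+\varphi_i(b,1).
\]
Thus $(A,P_1,\dots,P_t)$ has Zariski dense image.
\end{proof}

Introduce the even power series
\begin{align}
\Lambda_m(a;x)&=A^{m-1}x^mR_m(a;x)=\sum_j\lambda_{m,j}(a)\,x^{2j},\\
G_m(a;x)&=g(Ax)^{m-r}\prod_{i=1}^rg(Ax/a_i)=\sum_j\ell_{m,j}(a)\,x^{2j}.\nonumber
\end{align}
For $m\geq2$, we have $G_m(a;x)=g(Ax)G_{m-1}(a;x)$. From this and \eqref{recR},
\begin{align}\label{recL}
\Lambda_m(a,b;x)&=g(Ax)\Lambda_{m-1}(a;bx)
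+b^{m-1}\big(\Lambda_m(a;x)-g(Ax)\Lambda_{m-1}(a;x)\big),\\
G_m(a,b;x)&=g(Ax)\,G_{m-1}(a;bx).\nonumber
\end{align}
In particular all the $\lambda_{m,j}$ and $\ell_{m,j}$ are polynomials in $a$.

\begin{lemma}\label{local}
If $2j<m$, then $\lambda_{m,j}=\ell_{m,j}$.
\end{lemma}

\begin{proof}
We show that $\Delta_m=\Lambda_m-G_m$ is $O(x^m)$. This is clear for $m=1$ and for
$r=0$. By \eqref{recL},
\[
\Delta_m(a,b;x)=b^{m-1}\Delta_m(a;x)
+g(Ax)\big(\Delta_{m-1}(a;bx)-b^{m-1}\Delta_{m-1}(a;x)\big).
\]
The terms of order $x^{m-1}$ in the last bracket cancel, and the claim follows by
induction.
\end{proof}

\begin{thm}\label{alg}
For $m\geq2$ and $J\geq1$, there is an $r$ such that the polynomials
\begin{equation}\label{list}
A,\qquad \ell_{m,j},\ s_{m,2j}\quad(1\leq j\leq J),\qquad \lambda_{m,j}\quad(m/2\leq j\leq J)
\end{equation}
in $a_1,\dots,a_r$ are algebraically independent.
\end{thm}

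\begin{proof}
First let $m=2$. Write $\log g(x)=\sum_{j\geq1}\beta_jx^{2j}$. In terms of Bernoulli
numbers, $\beta_j=2^{2j}(2^{2j}-2)B_{2j}/(2j\,(2j)!)$, which is nonzero. We have
\begin{align*}
R_2(a;x)&=\coth^2x+\sum_p\big(\coth(a_px)-\coth x\big)\coth(A_{p-1}x),\\
s_{2,k}(a)&=2+\sum_p(a_p^k-1),\\
\log G_2(a;x)&=\sum_j\beta_jA^{2j}(2+v_j)x^{2j},\qquad v_j=\sum_p(a_p^{-2j}-1).
\end{align*}
So the functions \eqref{list} generate the same field as $A$ and the
$\lambda_{2,j}/A$, $s_{2,2j}$, $v_j$, with $1\leq j\leq J$. Up to additive constants,
the last three families have the form required in Lemma \ref{block}. Again up to
constants, the corresponding $\widehat\varphi$ are
\[
[x^{2j-2}]\,\coth(\alpha x)\coth(\beta x),\qquad
\alpha^{2j}+\beta^{2j},\qquad \alpha^{-2j}+\beta^{-2j},
\]
where $[x^k]$ denotes the coefficient of $x^k$. They contain the monomials
$\alpha^{2j-1}\beta^{-1}$, $\alpha^{2j}$ and $\alpha^{-2j}$ respectively, the first
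because $B_{2j}\neq0$. None of these monomials is a power of $\alpha\beta$, and each
occurs in only one function of the list. Lemma \ref{block} gives the case $m=2$.

Let $m\geq3$, and add one variable $b$ to those used for $m-1$. By \eqref{recs} and
\eqref{recL}, the polynomials \eqref{list} have leading terms
\[
A\,b,\qquad \ell_{m-1,j}(a)\,b^{2j},\qquad s_{m-1,2j}(a)\,b^{2j},\qquad
\lambda_{m-1,j}(a)\,b^{2j}.
\]
For the last one we use $2j>m-1$. These coefficients are algebraically independent by
induction, so Lemma \ref{lead} applies.
\end{proof}

\subsection{A proof of Theorem \ref{t1}}\label{s35}

Let $\Xi$ be a nonzero polynomial in $e$, $\cL_j$ and $\tau_{2j}$, $1\leq j\leq J$. We may
assume that it is homogeneous, of cohomological degree $2N$. Choose $r$ as in Theorem
\ref{alg} for $m=n$. By Lemma \ref{local}, the polynomials $A^{n-1}$, $\lambda_{n,j}$
and $s_{n,2j}$, $1\leq j\leq J$, are algebraically independent.

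For admissible $a$, Proposition \ref{sphere} shows that $Z_n(a)$ is the standard sphere.
By \eqref{euler}, Propositions \ref{pL} and \ref{pT}, and Theorem \ref{rec}, the
associated bundle over $\CP^N$ has
\begin{equation}
e=A^{n-1}x^n,\qquad \cL_j=\lambda_{n,j}(a)\,x^{2j},\qquad
\tau_{2j}=\gamma_{2j}\,s_{n,2j}(a)\,x^{2j}.
\end{equation}
So the value of $\Xi$ is $x^N$ times a nonzero polynomial in $a$. Since admissible tuples
are Zariski dense, this polynomial is nonzero at one of them. Theorem \ref{t1}
follows.\qed

\subsection{Flat line bundles on lens spaces}\label{s36}

We now prove Theorem \ref{t3}. Replace $Q$ by $qQ$. For admissible $a$ we then have
$a_i\equiv1\pmod q$, so $C_q$ acts freely on $Z_m(a)$. Write $\overline X=X/C_q$. The
covering $Z_N\to\overline Z_N$ and the standard character define the flat line bundle
$F$. It is acyclic on the quotients of all the invariant pieces used below, because
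$C_q\subset S^1$ acts trivially on their cohomology.

\begin{lemma}\label{lens}
For $n\geq4$ and admissible $a$, the manifold $Z_n(a)$ is $C_q$-equivariantly
diffeomorphic to $S^{2n-1}$ with the scalar action.
\end{lemma}

\begin{proof}
As $C_q$-manifolds, $K'\times D$ and $K\times D$ are equal. The map
$(k,y)\mapsto(y^{-1}k,y^q)$ identifies $\overline{K\times S^1}$ with $K\times S^1$, and it
turns \eqref{glue} into $(k,v)\mapsto(v^{-c/q}k,v)$. The last part of the proof of
Proposition \ref{sphere} now applies to the quotients, with $c/q$ in place of $c$. It gives
a diffeomorphism $\overline{Z'}\simeq\overline Z$ which is the identity near $\overline K$.
This diffeomorphism preserves the generator of the fundamental group, so it lifts
equivariantly.
\end{proof}

\begin{prop}\label{ltor}
There are constants $\gamma'_k\neq0$ such that, for admissible $a$ and $k\geq1$, the
bundles with fiber $\overline{Z_m(a)}$ satisfy $\tau_k(F)=\gamma'_k\,s_{m,k}(a)\,x^k$.
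\end{prop}

\begin{proof}
We use two results, both valid modulo exact forms.

(i) The gluing formula of Puchol--Zhang--Zhu \cite{PZZ}. Cut a bundle along a fiberwise
hypersurface with a product collar, and assume that $F$ is acyclic on all the pieces. Then
$\cT(F)$ is the sum of the torsion forms of the two sides minus that of the collar, with
absolute boundary conditions.

(ii) Ma's functoriality formula \cite{M}. Suppose that the fiber $Z$ is itself fibered
as $X\to Z\to Y$, that $F$ is unitary, and that $H^*(Y,H^*(X,F))=0$. Then
$\cT(Z,F)=\cT(Y,H^*(X,F))+\int_Ye(TY,\nabla^{TY})\,\cT(X,F)$.

For $m=1$, the computation for circle bundles in \cite[\S4]{BL} gives
$\tau_k(F)=\gamma'_kx^k$. With $\vartheta=2\pi/q$, the constant $\gamma'_k$ is a nonzero
multiple of $\sum_{p\geq1}p^{-k-1}\cos p\vartheta$ for even $k$, and of
$\sum_{p\geq1}p^{-k-1}\sin p\vartheta$ for odd $k$. The first sum is nonzero, since
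$|\cos\vartheta|>0.3>\sum_{p\geq2}p^{-3}$. The second equals
\[
\frac{\sin\vartheta}{k!}\int_0^1\frac{(-\log t)^k\,dt}{1-2t\cos\vartheta+t^2}>0 .
\]
For $r=0$, apply (ii) to the Hopf fibration over $\CP^{m-1}$. This gives
$\tau_k(F)=m\gamma'_kx^k$.

For the inductive step, choose invariant metrics on $Z$ and $Z'$ which correspond under
$\Psi$ on a neighborhood of $E$ and are products near $\partial E$. Apply (i) to
$\overline Z$, to $\overline{Z'}$, and to the doubles of $\overline{K\times D}$ and
$\overline{K'\times D}$. The contributions of $\overline E$ and of the collars cancel, leaving
\[
2\big(\tau_k(\overline{Z'},F)-\tau_k(\overline Z,F)\big)
=\tau_k(\overline{K'\times S^2},F)-\tau_k(\overline{K\times S^2},F).
\]
Apply (ii) with $X=S^2$ and $Y=\overline K$, whose Euler form is zero. We get
$\tau_k(\overline{K\times S^2},F)=2\tau_k(\overline K,F)$, and likewise for $K'$. Passing
from $K$ to $K'$ replaces $x$ by $bx$. Hence $\tau_k(F)$ obeys the recursion \eqref{recs}.
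\end{proof}

For $0<l<q$, put $u_l=\pi\sqrt{-1}\,l/q$. Let $\omega=\exp(\pm2\pi\sqrt{-1}/q)$. The signs
here and in \eqref{rho} depend on conventions and play no role.

\begin{prop}\label{lrho}
For admissible $a$ and $k\geq1$, the bundles with fiber $\overline{Z_n(a)}$ satisfy
\begin{equation}\label{rho}
\rho_k(F)=\pm\frac{x^k}{q}\sum_{l=1}^{q-1}(\omega^l-1)\,[x^k]\,R_n(a;u_l+x).
\end{equation}
\end{prop}

\begin{proof}
Take $W$ from Theorem \ref{rec}, and let $X$ be the total space of $\phi_d^*W_k$ over $\CP^k$.
The group $C_q$ acts on $X$, freely on the boundary. By the $G$-signature formula for
manifolds with boundary \cite[II, \S2]{APS},
\[
\eta(\partial\overline X,F)-\eta(\partial\overline X)
=\pm\frac1q\sum_{l=1}^{q-1}(\omega^l-1)\big(L(e^{2u_l},X)-\sign(e^{2u_l},X)\big).
\]
Here $L(e^{2u_l},X)$ is the fixed point term. Localization for the $S^1$-action on the fixed
set of $e^{2u_l}$ in $W$ shows that it equals $\int_{\CP^k}L(T\CP^k)\,\Phi_W(u_l+d\cdot x)$.

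By Theorem \ref{adia}, the left side differs from $\int_{\CP^k}L(T\CP^k)\,\phi_d^*[\te(F)-\te]$
by an amount bounded in $d$. The equivariant signatures are bounded in $d$ as well. Comparing
the coefficients of $d^k$ gives \eqref{rho}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Put $h_l(x)=\coth(u_l+x)=\sum_ih_{l,i}x^i$. Define $R^l_m(a;x)\in\C[a][[x]]$ by the same
initial values and recursion as $R_m$, with $\coth$ replaced by $h_l$. For admissible $a$,
periodicity gives $R^l_m(a;x)=R_m(a;u_l+x)$. Set
\[
\varrho_{m,k}(a)=\sum_{l=1}^{q-1}(\omega^l-1)\,h_{l,0}^{\,n-m}\,[x^k]\,R^l_m(a;x).
\]
By Lemma \ref{lens}, Propositions \ref{ltor} and \ref{lrho}, and Zariski density, it is
enough to prove the following for $m=n$. Given $J$, the polynomials $s_{m,k}$ and
$\varrho_{m,k}$, $2\leq k\leq J$, are algebraically independent for some $r$.

As polynomials in $b$, $s_{m,k}(a,b)$ and $\varrho_{m,k}(a,b)$ have degree at most $k$. Their
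coefficients of $b^k$ are $s_{m-1,k}(a)$ and $\varrho_{m-1,k}(a)$. By Lemma \ref{lead}, we may
assume that $m=2$. Then
\begin{gather*}
\varrho_{2,k}={\rm const}+\sum_{i+j=k}C_{ij}\sum_p(a_p^i-1)A_{p-1}^j,\\
C_{ij}=\sum_{l=1}^{q-1}(\omega^l-1)\,h_{l,0}^{\,n-2}h_{l,i}h_{l,j}.
\end{gather*}

We claim that $C_{ij}\neq0$. Since $h_{q-l,i}=(-1)^{i+1}h_{l,i}$, the terms $l$ and $q-l$
combine into $h_{l,0}^{\,n-2}h_{l,i}h_{l,j}$ times $\omega^l+\omega^{-l}-2$ or
$\omega^l-\omega^{-l}$, according to the parity of $n+i+j$. For $0<l<q/2$, this last factor is
nonzero and its argument does not depend on $l$. The same holds for each $h_{l,i}$, because
$(-1)^i\cot^{(i)}>0$ on $(0,\pi/2)$. So no cancellation occurs, and the claim follows.

In Lemma \ref{block}, the functions $\widehat\varphi$ attached to $\varrho_{2,k}$ and $s_{2,k}$
are, up to constants, $\sum_{i+j=k}C_{ij}\alpha^i\beta^j$ and $\alpha^k+\beta^k$. For $k\geq3$,
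the monomial $\alpha^{k-1}\beta$ is not a power of $\alpha\beta$, and it occurs only in the
function attached to $\varrho_{2,k}$. Hence $A$, the $s_{2,k}$ with $2\leq k\leq J$, and the
$\varrho_{2,k}$ with $3\leq k\leq J$ are algebraically independent. Finally,
\[
\varrho_{2,2}={\rm const}+C_{20}\,s_{2,2}+C_{11}A,\qquad C_{11}\neq0,
\]
so $A$ can be replaced by $\varrho_{2,2}$ in this list.
\end{proof}

\end{document}
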